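\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bb}{\mathsf b}
\newcommand{\NN}{\mathsf N}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Liquid crystal blow-up without gluing]{Blow-up for the nematic liquid crystal flow with partially free boundary: a proof without gluing}
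\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Sire, Wei and Zhou used inner--outer gluing to produce solutions of the simplified Ericksen--Leslie system in a half plane that blow up at prescribed interior and boundary points. We give a short, self-contained construction with the same profiles, rates and energy concentration. It rests on Gaussian energy estimates for the velocity and the antiholomorphic derivative of the map, and on Brouwer degree. Our velocity stays bounded. We obtain their pointwise velocity estimate after subtracting the limiting velocity, and we show that the linear estimate behind the unsubtracted version is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns finite time singularities of the system
\begin{equation}\label{LCF}
\begin{cases}
\pd_t v+v\cdot\na v+\na P=\Delta v-\ep_0\dv S,\qquad \dv v=0,\\
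\pd_t u+v\cdot\na u=\Delta u+|\na u|^2u
\end{cases}
\quad\text{in }\R^2_+\times(0,T).
\end{equation}
Here $v$ is the velocity, $P$ the pressure, $u$ a map into $\mathbb S^2$, and $S_{ik}=\pd_iu\cdot\pd_ku-\frac12|\na u|^2\delta_{ik}$. On the boundary the fluid slips without friction, while $u$ lies on the equator $\Sigma$ and has normal derivative orthogonal to $\Sigma$. In coordinates,
\begin{equation}\label{FB}
v_2=\pd_2v_1=0,\qquad u_3=\pd_2u_1=\pd_2u_2=0\qquad\text{on }\pd\R^2_+ .
\end{equation}

Lin \cite{Lin} proposed \eqref{LCF} as a simplification of the Ericksen--Leslie equations. Global weak solutions in two dimensions were obtained in \cite{LLW}, and in \cite{SWZ} for the partially free boundary condition.

For the harmonic map heat flow, finite time blow-up was discovered by Chang, Ding and Ye \cite{CDY}. The rate $(T-t)/|\log(T-t)|^2$ was predicted in \cite{BHK} and realized by Rapha\"el and Schweyer \cite{RS} in the corotational class. D\'avila, del Pino and Wei \cite{DPW} removed the symmetry by inner--outer gluing. Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ} extended their scheme to \eqref{LCF}. Building on both papers, Lin, Sire, Wei and Zhou \cite{LSWZ} treated \eqref{LCF}--\eqref{FB}. We give a different proof of their blow-up theorem, which uses no earlier blow-up result.

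\subsection*{Main results}
Let $Q_*$ exchange the last two coordinates of $\R^3$, let $Q_\omega$ be the rotation by $\omega$ about the third axis, and put
\[
W_2(y)=\frac{(2y,\,|y|^2-1)}{1+|y|^2},\qquad W_1=Q_*W_2 .
\]

\begin{theorem}\label{thm}
There is an absolute constant $\ep_*>0$ with the following property. Let $q_1,\dots,q_k\in\overline{\R^2_+}$ be distinct, the first $k_{\mathcal B}$ on the boundary and the others in the interior. Let $T>0$ be small, depending only on these points, and let $0<\ep_0\le\ep_*$. Then there are smooth data $(u_0,v_0)$ for which the solution of \eqref{LCF}--\eqref{FB} is smooth on $[0,T)$ and blows up at time $T$ exactly at $q_1,\dots,q_k$. As $t\to T$,
\begin{equation}\label{profile}
u-u_*-\sum_{j\le k_{\mathcal B}}\Big[W_1\Big(\frac{x-q_j}{\la_j}\Big)-W_1(\infty)\Big]-\sum_{j>k_{\mathcal B}}Q_{\omega_j}\Big[W_2\Big(\frac{x-q_j}{\la_j}\Big)-W_2(\infty)\Big]\to0
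\end{equation}
in $\dot H^1\cap L^\infty(\R^2_+)$, where $u_*\in\dot H^1(\R^2_+)\cap C(\overline{\R^2_+})$. For some $\kappa_j^*>0$ and $\omega_j^*\in\R$,
\begin{gather}
\la_j(t)=(\kappa_j^*+o(1))\frac{T-t}{|\log(T-t)|^2},\qquad\omega_j(t)\to\omega_j^*,\label{rate}\\
|\na u|^2dx\rightharpoonup|\na u_*|^2dx+4\pi\sum_{j\le k_{\mathcal B}}\delta_{q_j}+8\pi\sum_{j>k_{\mathcal B}}\delta_{q_j}.\label{measure}
\end{gather}
The limit $v_*(x)=\lim_{t\to T}v(x,t)$ exists for $x\ne q_1,\dots,q_k$. For some $c>0$ and with $\nu_j=\frac13$,
\begin{equation}\label{velocity}
|v(x,t)|\le\frac{c}{1+|x|^2},\qquad
|v(x,t)-v_*(x)|\le c\sum_{j=1}^k\frac{\la_j^{\nu_j-1}(t)}{1+\big|\frac{x-q_j}{\la_j(t)}\big|},\qquad0<t<T .
\end{equation}
If $k=k_{\mathcal B}=1$, one can take $v\equiv0$.
\end{theorem}

\begin{remark}\label{rem}
The statement differs from the printed \cite[Theorem 1.1]{LSWZ} in two places.
\begin{itemize}
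\item We write $\dot H^1$ (gradient in $L^2$) for $H^1$. This reading is forced, because $|u_*|=1$ on a half plane.
\item In \cite{LSWZ} the second inequality of \eqref{velocity} is printed without $v_*$. Its right side tends to zero at each fixed $x\neq q_1,\dots,q_k$, so that version asserts in addition that $v_*\equiv0$: the entire fluid is at rest at time $T$. \emph{We do not prove this additional assertion}, except for one boundary point, and we do not know whether it can hold in other cases. The argument of \cite{LSWZ} does not establish it either, since the Stokes estimate from which it is derived is false (Appendix \ref{app}). Near the singularities our bound is the stronger one. The printed inequality allows $v$ to blow up, and the boundedness of $v$ implies it for every $\nu_j\in(0,1)$ in the regions $|x-q_j|\le\la_j^{\nu_j}$.
\end{itemize}
\end{remark}

The proof also works for $\ep_0=0$, where it gives $v\equiv0$. We thus recover the application in \cite{LSWZ} to a question of Chen and Lin \cite{CL}.

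\begin{cor}
For small $T$, the harmonic map heat flow from $\R^2_+$ to $\mathbb S^2$ with free boundary on $\Sigma$ has a solution that blows up at time $T$ exactly at $q_1,\dots,q_k$ and satisfies \eqref{profile}--\eqref{measure}.
\end{cor}

\subsection*{Roadmap to the proof}
We run the flow from an explicit finite dimensional family of data. Instead of linearizing the equation for $u$, we estimate the antiholomorphic derivative $\psi=\pd_1u-u\times\pd_2u$, which vanishes on a bubble.
\begin{itemize}
\item While $\psi$ is bounded, the similarity principle shows that $u$ is one bubble plus a $W^{1,8}$ remainder (Section \ref{sec-approx}).
\item The field $\psi$ solves a heat equation with the repulsive potential $\frac12|\na u|^2$, and its coupling to the fluid is skew-symmetric. Duhamel's formula then keeps $\psi$ and $v$ bounded (Section \ref{sec-bound}).
\item In similarity variables, with $s=|\log(T-t)|$, the potential acts as a small hole of capacity about $1/s$. Hence the mean of $\psi$ decays like $1/s$, and the flux into the hole, which is $\dot\la$, like $1/s^2$. A parity argument controls the center of the bubble (Section \ref{sec-dyn}).
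\item Brouwer degree selects the data (Section \ref{sec-solve}).
\end{itemize}
This dispenses with the nonlocal corrections, the integro-differential equation for $\la$, the mode by mode linear theory and the gluing system of \cite{DPW,LLWWZ,LSWZ}.

Several ingredients are borrowed. The reflection comes from \cite{CL,LSWZ}. The cancellation of the coupling is a local form of the energy law of \cite{LL}. For the harmonic map flow, the Bochner formula for $\psi$ was used by Liu and Yang \cite{LY} and by Song and Waldron \cite{SW}. The latter bound $\psi$, exploit the resulting bound on $S$ in the local energy identity, and deduce $\la=O(T-t)$. He, Li and Song \cite{HLS} recently gained a factor $|\log(T-t)|^{-1/2}$. Under equivariance the same structure underlies \cite{GNT,RS}. The similarity principle is Carleman's; see \cite{FHS} for its matrix form. Gaussian estimates in similarity variables go back to \cite{GK}, and a shrinking hole also governs melting rates in the Stefan problem \cite{HR}. Prescribing blow-up points by a degree argument follows Merle \cite{Merle}.

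\section{Reflection and basic identities}

We identify $\R^2$ with $\C$ and solve \eqref{LCF} in the whole plane, in the class
\begin{equation}\label{sym}
u(\bar x)=\operatorname{diag}(1,1,-1)\,u(x),\qquad v(\bar x)=\overline{v(x)} .
\end{equation}
By uniqueness the flow preserves this class, and \eqref{sym} implies \eqref{FB}. Put $\ep=\sqrt{\ep_0}\in[0,1]$, $v=\ep w$, $P=\ep\varpi$ and $\tau=\Delta u+|\na u|^2u$. The system becomes
\begin{equation}\label{sys}
\pd_tw-\Delta w=-\na\varpi-\ep\dv(S+w\otimes w),\qquad\dv w=0,\qquad\pd_tu+v\cdot\na u=\tau .
\end{equation}

We use the following standard facts. Let $\Gamma_\sigma$ be the heat kernel and $\mathbb P$ the Leray projection. The kernels $\mathcal K_\sigma$ of $\na e^{\sigma\Delta}$ and $e^{\sigma\Delta}\mathbb P\dv$ satisfy (see \cite{LR})
\begin{equation}\label{kernel}
|\mathcal K_\sigma(x)|+\sigma|\pd_\sigma\mathcal K_\sigma(x)|\le Ck_\sigma(x),\qquad k_\sigma(x)=(|x|^2+\sigma)^{-3/2}.
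\end{equation}
Let the data be smooth, with $u_0-\ee_2$ and $w_0$ compactly supported. Contraction in Duhamel's formula gives a unique maximal solution, with $(u-\ee_2,w)\in C([0,T_{\max});H^m)$ for all $m$. It depends continuously on the data. If $T_{\max}<\infty$, the subcritical norm $\|\na u\|_{L^8}+\|w\|_{L^8}$ is unbounded. Finally,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int(|w|^2+|\na u|^2)=-\int(|\na w|^2+|\tau|^2).
\end{equation}

For either sign, let $J=\mp\,u\times$ and $\psi_\pm=\pd_1u+J\pd_2u$. Then $|\psi_+|^2+|\psi_-|^2=2|\na u|^2$. For an $\R^3$-valued field $X$ and an $\R^2$-valued field $V$, set
\[
D_kX=\pd_kX+(\pd_ku\cdot X)u-(u\cdot X)\pd_ku,\qquad BV=\pd_1V_k\,\pd_ku+\pd_2V_k\,J\pd_ku,
\]
with summation over repeated indices. The connection $D$ is metric, and $|DX-\na X|\le|\na u||X|$. On fields tangent to the sphere at $u$, it is the Levi-Civita connection and commutes with $J$.

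\begin{lemma}
For $\psi=\psi_\pm$ and $e_\pm=\frac12(|\psi_\pm|^2+|w|^2)$ we have
\begin{gather}
\tau=D_1\psi-JD_2\psi,\qquad|S|\le3|\psi||\na u|,\qquad\psi\cdot BV=S:\na V\ \text{ if }\dv V=0,\label{alg}\\
(\pd_t+v\cdot\na)\psi+(\tau\cdot\psi)u=D_kD_k\psi-\tfrac12(|\na u|^2-|\psi|^2)\psi-\ep Bw,\label{psi}\\
(\pd_t-\Delta)e_\pm+\tfrac12|\na\psi|^2+|\na w|^2\le\tfrac12|\psi|^4-\dv(e_\pm v+\varpi w+\ep Sw).\label{local}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $\tau$ follows from $D_1\pd_2u=D_2\pd_1u$. Let $\mathcal J=J\pd_1u\cdot\pd_2u=\frac12(|\na u|^2-|\psi|^2)$. The matrix with rows $(\psi\cdot\pd_ku)_k$ and $(-J\psi\cdot\pd_ku)_k$ equals
\[
\pd_iu\cdot\pd_ku-\mathcal J\delta_{ik}=S_{ik}+\tfrac12|\psi|^2\delta_{ik}.
\]
This gives the rest of \eqref{alg}. Differentiating $\pd_tu=\tau-v\cdot\na u$, we get
\[
(D_t+v_kD_k)\psi=(D_1+JD_2)\tau-Bv=D_kD_k\psi-J[D_1,D_2]\psi-Bv .
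\]
Since $[D_1,D_2]\psi=(\pd_2u\cdot\psi)\pd_1u-(\pd_1u\cdot\psi)\pd_2u=-\mathcal JJ\psi$, this is \eqref{psi}.

Multiply \eqref{psi} by $\psi$, multiply the equation for $w$ by $w$, and add. The terms $\mp\ep S:\na w$ cancel. Now \eqref{local} follows from $|\na\psi|^2\le|D\psi|^2+|\na u|^2|\psi|^2$.
\end{proof}

\section{Notations and approximation by bubbles}\label{sec-approx}

Let $\mathcal Q=\{q_j\}$ consist of $q_1,\dots,q_k$ and the mirror images of the interior points. By parabolic scaling we may assume that these points are at least $10$ apart. Define
\[
O_j=Q_*,\quad I,\quad\operatorname{diag}(1,-1,-1)
\]
for boundary, interior and mirror points respectively, and put $u^{(j)}(z)=O_j^{-1}u(q_j+z)$. Together with $w(q_j+z)$, this map again solves \eqref{sys}. Its field $\psi_+$ is denoted by $\psi^{(j)}$. Thus $|\psi^{(j)}(z)|=|\psi_\pm(q_j+z)|$, the sign being that of $\det O_j$.

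Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. We write
\[
r=\sqrt{T-t},\qquad s=-\log(T-t),\qquad s_0=-\log T,\qquad\la_*=\frac{s_0r^2}{s^2},\qquad b(z)=\frac{\la_*}{\la_*^2+|z|^2}.
\]
Note that $r^2/s^2\le\la_*\le r^2$. Constants $C_*$ are absolute. Constants $c,C$ may depend on $\mathcal Q$, but not on $T$, $\ep$, the time interval or the parameters in the data. The time $T$ is always taken small.

\subsection{The similarity principle}
We use the chart and the bubbles
\[
\Pi(f)=W_2(1/f)=\frac{(2\bar f,\,1-|f|^2)}{1+|f|^2},\qquad U_{a,p,\xi}(z)=\Pi\Big(a+\frac p{z-\xi}\Big).
\]
If $u=\Pi(f)$, then $\psi_+=d\Pi(f)[2\bar\pd f]$ and $|\psi_+|=4|\bar\pd f|/(1+|f|^2)$.

\begin{lemma}\label{lem-sim}
There is an absolute $\delta\in(0,1)$ with the following property. Let $u=\Pi(f):\overline{B_d}\to\mathbb S^2$ be smooth. Assume that $d|\psi_+|\le\delta$ in $B_d$, that $|u-\ee_3|\le\delta$ on $\pd B_d$, and that $f$ has degree one over $\infty$. Then there are $a,p,\xi\in\C$ with $p\ne0$, depending continuously on $u\in C^1$, such that $U=U_{a,p,\xi}$ satisfies in $B_{d/2}$
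\[
|u-U|\le C_d|z|^{3/4},\qquad|\na u-\na U|\le C_d|z|^{3/4}|\na U|+g,\qquad\|g\|_{L^8}\le C_d .
\]
Replacing $f$ by $\overline{f(\bar z)}$ conjugates the parameters. Replacing $f$ by $-f(-z)$ changes them to $(-a,p,-\xi)$.
\end{lemma}

\begin{proof}
We may take $d=1$. Write $f=\Xi_1/\Xi_2$ with a smooth unit vector $\Xi\in\C^2$. The matrix $A=(I-\Xi\Xi^*)(\bar\pd\Xi)\Xi^*$ does not depend on the choice of $\Xi$. It has norm $|\psi_+|/4$, and $\bar\pd\Xi-A\Xi$ is a scalar multiple of $\Xi$.

The Cauchy transform $\mathcal C$ of the disc is a right inverse of $\bar\pd$, bounded from $L^8$ to $W^{1,8}\subset C^{3/4}$. So a Neumann series solves $M=I+\mathcal C(AM)$, and
\[
\bar\pd M=AM,\qquad\|M-I\|_{W^{1,8}}\le C_*\delta .
\]
Now $\bar\pd(M^{-1}\Xi)$ is a scalar multiple of $M^{-1}\Xi$. Hence the ratio $F$ of the components of $M^{-1}\Xi$ is meromorphic. Along the linear homotopy from $I$ to $M$, the corresponding ratio stays bounded by $C_*\delta$ on $\pd B_1$. Therefore $F$ has exactly one pole, which is simple:
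\[
F(z)=\frac{p'}{z-\xi'}+E(z),\qquad E(z)=\frac1{2\pi i}\oint_{\pd B_1}\frac{F(z')}{z'-z}\,dz' .
\]
The matrix $\tilde M=M\left(\begin{smallmatrix}1&E\\0&1\end{smallmatrix}\right)$ satisfies $\|\tilde M-I\|_{W^{1,8}(B_{1/2})}\le C_*\delta$. With matrices acting as M\"obius maps, we have $f=\tilde M(z)\cdot\frac{p'}{z-\xi'}$. Define the parameters by freezing the matrix:
\[
a+\frac p{z-\xi}=\tilde M(0)\cdot\frac{p'}{z-\xi'} .
\]
The action on the sphere is smooth, and $|\tilde M(z)-\tilde M(0)|\le C_*|z|^{3/4}$. The chain rule gives the estimates, with $g=C_*|\na\tilde M|$.

The numbers $p'$, $p'\xi'$ and $E(0)$ are contour integrals of $F$, which gives continuity. Every step commutes with the two symmetries. For the second, $M(z)$ is replaced by the conjugate of $M(-z)$ under $\operatorname{diag}(-1,1)$.
\end{proof}

\subsection{Initial data}
Let $\vartheta=\frac\pi2\sum_j\operatorname{sgn}(\operatorname{Im}q_j)\chi(\frac{x-q_j}2)$. The map $(0,\cos\vartheta,\sin\vartheta)$ satisfies \eqref{sym} and equals $O_j\ee_3$ on $B_2(q_j)$. Let $u_0$ be this map outside those discs, and set
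\begin{equation}\label{data}
u_0^{(j)}=\Pi\Big(\chi(z)\Big[a_j^0+\frac{p_j^0}{z-\xi_j^0}-\frac{\bar z}4\Big]\Big)\ \text{ in }B_2,\qquad w_0=\sum_j\na^\perp(\chi l_j)(x-q_j).
\end{equation}
Here $l_j$ is the linear function with $\na^\perp l_j=n_j^0$. The parameters $a_j^0,n_j^0,\xi_j^0,p_j^0$ are real at boundary points, complex at interior points, and conjugated at mirror points. So \eqref{sym} holds. Given such parameters at a time $t$, we normalize them as
\begin{equation}\label{norm}
\Big(\frac{a_j}{r^{1/4}},\ \frac{n_j}{r^{1/4}},\ \frac{\xi_j}{\la_*},\ \frac{p_j}{\la_*}-1\Big)_{j\le k}\in\R^N,\qquad N=8k-4k_{\mathcal B}.
\end{equation}
Let $\alpha$ be this vector for the parameters in \eqref{data} and $t=0$. We take $|\alpha|<\frac13$.

Initially $|w|\le1$, and $|\psi^{(j)}|\le1$ in $B_1$. Outside any fixed neighborhood of $\mathcal Q$ we have $|\na u_0|\le C_*$ once $T$ is small. Hence there is an absolute $K\ge2$ such that, for any fixed $d<1$ and small $T$, the density
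\[
e=\theta e_++(1-\theta)e_-,\qquad\theta=\frac12+\frac12\sum_j(\det O_j)\,\chi\Big(\frac{4(x-q_j)}d\Big),
\]
satisfies $e(\cdot,0)\le K-1$. We fix $d=\delta/(2\sqrt K)$. Then $|u_0^{(j)}-\ee_3|\le\delta/3$ on $\pd B_d$.

\subsection{Trapped solutions}
Suppose that on $[0,t_1]$, where $t_1<T$, the solution exists and
\begin{equation}\label{trap}
\sup e<K,\qquad|u^{(j)}-\ee_3|<\delta\ \text{ on }\pd B_d\ \text{ for all }j.
\end{equation}
Then $d|\psi^{(j)}|\le\delta$ in $B_d$, and the degree stays equal to one. So Lemma \ref{lem-sim} defines $a_j(t),p_j(t),\xi_j(t)$. Put
\[
n_j(t)=\int w(x,t)\,\Gamma_{T-t}(x-q_j)\,dx,
\]
and let $\mathcal A(t,\alpha)$ be the resulting vector \eqref{norm}. We call the solution \emph{trapped on} $[0,t_1]$ if \eqref{trap} holds and $|\mathcal A|<\frac12$ there.

At $t=0$ we have
\begin{equation}\label{A0}
|\mathcal A(0,\alpha)-\alpha|\le\tfrac18 .
\end{equation}
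Indeed, $n_j(0)=n_j^0+O(e^{-c/T})$. Moreover $u_0^{(j)}$ is within $C|z|^{3/4}$ of two bubbles, with parameters $(a_j^0,p_j^0,\xi_j^0)$ and $(a_j,p_j,\xi_j)(0)$. In the variable $z/\la_*$, these two M\"obius maps differ by $O(\la_*^{3/4})$ on the unit disc, and the first ranges in a fixed compact family. Since three values determine a M\"obius map continuously, \eqref{A0} follows.

For a trapped solution, $|\na U_{a_j,p_j,\xi_j}|$ is comparable to $b$ with absolute constants. Also $\||z|^{3/4}b\|_{L^8}=C_*$. Hence, in $B_{d/2}$,
\begin{equation}\label{struct}
|u^{(j)}-U_{a_j,p_j,\xi_j}|\le C|z|^{3/4},\qquad\|\na(u^{(j)}-U_{a_j,p_j,\xi_j})\|_{L^8}\le C .
\end{equation}
By \eqref{trap}, \eqref{alg} and \eqref{energy}, we also have
\begin{equation}\label{crude}
|w|\le C_*,\quad|S|\le C_*|\na u|,\quad\|w\|_{L^2}+\|\na u\|_{L^2}\le C,\quad|\na u|\le C_*\text{ off }\textstyle\bigcup_jB_{d/2}(q_j).
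\end{equation}

The next two sections prove the following a priori estimate. We write $[f]_t^{t'}=f(t')-f(t)$.

\begin{prop}\label{prop}
Let $\ep_0\le\ep_*$ and let $T$ be small. If the solution is trapped on $[0,t_1]$, then for $t\le t_1$
\begin{equation}\label{improve}
e\le K-\tfrac12,\qquad|u^{(j)}-\ee_3|\le\tfrac\delta2\ \text{ on }\pd B_d .
\end{equation}
Moreover, there are constants $\kappa_j\in\C$ with $|\kappa_j-1|\le Cs_0^{-1/2}$ such that for $t\le t_1$
\begin{equation}\label{incr}
\big|[a_j]_t^{t_1}\big|+\big|[n_j]_t^{t_1}\big|\le Cr^{1/2},\qquad\big|[\xi_j]_t^{t_1}\big|+\big|[p_j-\kappa_j\la_*]_t^{t_1}\big|\le Cs^{-1/2}\la_* ,
\end{equation}
where $r,s,\la_*$ on the right are evaluated at $t$.
\end{prop}

\section{Uniform bounds for the coupled system}\label{sec-bound}

In this section we prove \eqref{improve}. We begin with the stress. By \eqref{struct} and \eqref{crude}, $S=S_0+\sum_jS_j$, where $\|S_0\|_{L^4}\le C$ and $|S_j|\le C_*b(x-q_j)1_{B_{d/2}(q_j)}$. The pressure is
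\[
\varpi=\ep(-\Delta)^{-1}\dv\dv(S+w\otimes w).
\]
Outside $B_1(q_j)$, the part of $\varpi$ generated by $S_j$ is $O(|x-q_j|^{-2})$. The Calder\'on--Zygmund inequality therefore gives
\[
|\varpi|+\ep|S|+\ep|w|^2\le F_0+\ep\sum_jF_j ,
\]
where $F_j$ is supported in $B_1(q_j)$ and
\[
\|F_0\|_{L^4}\le C,\qquad\|F_j\|_{L^{4/3}}\le C_*\la_*^{1/2},\qquad\|F_j\|_{L^4}\le C_*\la_*^{-1/2}.
\]
By H\"older's inequality,
\begin{equation}\label{F}
F_0*|\na\Gamma_\sigma|\le C\sigma^{-3/4},\qquad F_j*|\na\Gamma_\sigma|\le\frac{C_*}\sigma\min\Big(\frac{\la_*}{\sqrt\sigma},\frac{\sqrt\sigma}{\la_*}\Big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{flux}
(|\varpi|+\ep|S|+\ep|w|^2)*|\na\Gamma_{r^2}|\le Cr^{-3/2}.
\end{equation}

Let $\mathcal D=\frac\theta2|\na\psi_+|^2+\frac{1-\theta}2|\na\psi_-|^2+|\na w|^2$. By \eqref{local},
\begin{equation}\label{e}
(\pd_t-\Delta)e+\mathcal D\le G_0-\dv(G_1+\varpi w+\ep Sw),
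\end{equation}
where
\[
G_0=\tfrac\theta2|\psi_+|^4+\tfrac{1-\theta}2|\psi_-|^4+(e_+-e_-)(\Delta\theta+v\cdot\na\theta),\qquad G_1=ev+2(e_+-e_-)\na\theta .
\]
Since $e<K$, both are bounded in the discs $B_{d/4}(q_j)$, and are at most $C(|\na u|^2+|w|^2)$ elsewhere. So both are bounded in $L^4$.

Fix $x_0\in\R^2$ and $t_0\in(0,2T]$. Multiply \eqref{e} by $\Gamma_\sigma(x-x_0)$, with $\sigma=t_0-t$, and integrate over $0<t<\min(t_0,t_1)$. The terms $G_0,G_1,F_0$ contribute $O(T^{1/4})$. So do the $F_j$ with $|x_0-q_j|\ge2$. At most one $F_j$ remains, and we apply \eqref{F} to it in two ranges.
\begin{itemize}
\item If $2\sigma\ge T-t$, then $\la_*(t)\le2\sigma$. These times contribute $O(T^{1/4})$.
\item If $2\sigma<T-t$, then $\la_*(t_0)\le\la_*(t)\le3\la_*(t_0)$. These times contribute at most $C_*\ep$, because $\int_0^\infty\min(\la/\sqrt\sigma,\sqrt\sigma/\la)^{1/2}\,d\sigma/\sigma$ is finite and independent of $\la$.
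\end{itemize}
For $t_0\le t_1$ we obtain
\[
e(x_0,t_0)\le K-1+C_*\ep+CT^{1/4}\le K-\tfrac12 .
\]
This fixes $\ep_*$, and it is the only place where $\ep_0$ must be small. The choice $t_0=T+r(t)^2$ gives instead
\begin{equation}\label{diss}
\int_t^{t_1}\!\!\int_{B_{r(t)}(x_0)}\mathcal D\le Cr(t)^2\qquad\text{for all }x_0\in\R^2,\ t\le t_1 .
\end{equation}

Finally, $(\pd_t-\Delta)u=|\na u|^2u-v\cdot\na u$ is bounded in $L^1(\R^2)$, and is bounded pointwise off the discs $B_{d/2}(q_j)$. Duhamel's formula gives $|u-u_0|\le C\sqrt T$ on $\pd B_d(q_j)$. This proves \eqref{improve}.

\section{Dynamics of the parameters}\label{sec-dyn}

We now prove \eqref{incr}. Fix $j$, replace $u$ by $u^{(j)}$, translate $w$, and drop the index. Thus $\psi=\psi_+$. In $B_{d/4}$ this field is bounded and $\mathcal D=\frac12|\na\psi|^2+|\na w|^2$. The letter $g$ denotes functions bounded in $L^8(dz)$ uniformly in time.

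\subsection{First estimates}
By \eqref{sys} and \eqref{flux}, $|\dot n|\le Cr^{-3/2}$. Hence $|[n]_t^{t_1}|\le Cr^{1/2}$.

Freeze $r=r(t)$ and consider all times in $[t,t_1]$. By \eqref{alg}, \eqref{crude} and \eqref{diss},
\begin{equation}\label{ut}
\int_t^{t_1}\!\!\int_{B_r}(|\pd_tu|^2+|\tau|^2)\le Cr^2 .
\end{equation}
So the mean of $u$ over $B_r$ varies by $O(r)$. By \eqref{struct} this mean is $\Pi(a)+O(r^{3/4})$. Hence $|[a]_t^{t_1}|\le Cr^{3/4}$.

For $\xi$ we follow the barycenter of the energy. Since $\tau\cdot\na u=\dv S$, each component of $\varphi=z\chi(2z/r)$ satisfies
\begin{equation}\label{bary}
\frac d{dt}\int\tfrac12|\na u|^2\varphi=\int\tfrac12|\na u|^2\,v\cdot\na\varphi+\int S:(\na^2\varphi+v\otimes\na\varphi)-\int\varphi\,\pd_tu\cdot\tau .
\end{equation}
Let $U^\circ=U_{0,p,\xi}$. Its energy density $\frac12|\na U^\circ|^2$ is radial about $\xi$ and has mass $4\pi$. Since $|a|\le r^{1/4}$, \eqref{struct} gives
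\[
\big||\na u|^2-|\na U^\circ|^2\big|\le C(r^{1/4}b^2+bg+g^2).
\]
On $B_r$, using $b\le\la_*^{3/4}|z|^{-7/4}$ for the middle estimate, we have
\[
\|g\|_{L^2}\le Cr^{3/4},\qquad\|b\|_{L^1}+\||z|b\|_{L^2}\le Cr^{7/4},\qquad\||z|b^2\|_{L^1}\le Cr^2 .
\]
It follows that $\|S\|_{L^1(B_r)}\le Cr^{7/4}$ and
\[
\int\tfrac12|\na u|^2\varphi=4\pi\xi+O(r^{9/4}),\qquad\int\tfrac12|\na u|^2\,v\cdot\na\varphi=4\pi\hat v+O(r^{1/4}),
\]
where $\hat v=\frac1{8\pi}\int v|\na U^\circ|^2$. Integrating \eqref{bary} and using \eqref{ut}, we find
\begin{equation}\label{zeta}
|\xi(t)-\zeta(t)|\le Cr^{9/4},\qquad\text{where}\quad\zeta(t)=\xi(t_1)-\int_t^{t_1}\hat v\,dt' .
\end{equation}
Thus $\zeta\in C^1$, $|\dot\zeta|\le C$ and $|\xi-\zeta|\le r^{1/5}\la_*$. From now on $U=U_{0,p,\zeta}$. By \eqref{struct},
\begin{equation}\label{close}
|u-U|\le C(r^{1/5}+|z|^{3/4}),\qquad|\na u-\na U|\le Cr^{1/5}b+g\qquad\text{in }B_{d/2}.
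\end{equation}

\subsection{The linear system in similarity variables}
We pass to the variables $y=(z-\zeta)/r$ and $s\in[s_0,s_1]$, where $s_1=s(t_1)$. The values of $u,\psi,w,S,\varpi$ are not rescaled. Until \S\ref{ss-p}, derivatives are taken in $y$, including those in $D$ and $B$. Integrals in $s$ are truncated at $s_1$.

Let $\rho=\Gamma_1(y)$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\rho\,dy)$. Put
\[
\beta=\frac{\la_*}r,\qquad L=\log\frac1\beta=\frac s2+\log\frac{s^2}{s_0},\qquad\ell=(\beta^2+|y|^2)^{1/2},\qquad\bb=\frac\beta{\ell^2}.
\]
Then $|\na U|$ is comparable to $\bb$, and $\|\bb\|\le C$, $\|1/\ell\|\le C\sqrt s$.

Our unknown is the bounded field $Z=(\Psi,w)$, where $\Psi=\chi(8z/d)\psi$. Covering the plane by discs of radius $r$ and applying \eqref{diss}, we get
\begin{equation}\label{N}
\int_s^{s+1}\NN^2\le C,\qquad\text{where}\quad\NN=1+\|\na w\|+\|1_{|z|<d/4}\na\psi\| .
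\end{equation}

A \emph{test field} is a pair $Y=(X,V)$ with values in $\R^3\times\R^2$, smooth and bounded with bounded gradient, such that $\dv V=0$. Let $D^U,B^U$ denote $D,B$ with $U$ in place of $u$. Define
\begin{multline*}
\fa(Y',Y)=\int\Big[D^UX':D^UX+\tfrac12|\na U|^2X'\cdot X+\na V':\na V\\
+\ep(X\cdot B^UV'-X'\cdot B^UV)\Big]\rho .
\end{multline*}
The coupling is skew-symmetric and $|D^UX-\na X|\le|\na U||X|$. With the Gaussian Poincar\'e inequality this gives
\begin{equation}\label{coer}
\|Y\|_*^2:=\|\na Y\|^2+\|\bb Y\|^2+\|Y\|^2\le C\fa(Y,Y)+C\Big|\int Y\rho\Big|^2 .
\end{equation}

\begin{lemma}
For every test field $Y$,
\begin{equation}\label{weak}
|\langle\pd_sZ,Y\rangle+\fa(Z,Y)|\le Cr^{1/5}\big(\NN\|Y\|_{L^\infty}+\|\na Y\|\big).
\end{equation}
Moreover,
\begin{equation}\label{means}
\Big|\int w\rho\Big|+\|\Psi_3\|\le Cr^{1/5},\qquad\text{and}\qquad\|Z+(\ee_1,0)\|\le Cr^{1/5}\ \text{ at }s=s_0 .
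\end{equation}
\end{lemma}

\begin{proof}
We have $\pd_s+\frac y2\cdot\na=r^2\pd_t+r\dot\zeta\cdot\na$. So \eqref{psi} and \eqref{sys} become
\begin{align*}
\pd_s\Psi+\tfrac y2\cdot\na\Psi&=D_kD_k\Psi-\tfrac12|\na u|^2\Psi-\ep\chi(8z/d)Bw+O(r|\na\psi|+r^2)1_{|z|<d/4},\\
\pd_sw+\tfrac y2\cdot\na w&=\Delta w-r\dv(\varpi I+\ep S)+O(r|\na w|).
\end{align*}
Multiply by $X\rho$ and $V\rho$ and integrate by parts. By \eqref{alg}, $rS:\na V=\psi\cdot BV$. We obtain the left side of \eqref{weak} with $u$ in place of $U$, up to the displayed $O$-terms and three further errors.
\begin{itemize}
\item The term $r\int(\varpi V+\ep SV)\cdot\na\rho$ is $O(r^{1/2}\|V\|_{L^\infty})$ by \eqref{flux}.
\item The cutoff changes the coupling terms only where $|z|>d/8$, by at most $C|\na u|(|\na w||X|+|\na V|)$. This is negligible, since there $\rho\le e^{-c/r^2}$, while $\int|\na u|^2dy\le C$.
\item The term $\int\frac{y_k}2(D_k-\pd_k)\Psi\cdot X\rho$ is at most $C\|X\|_{L^\infty}\int|y||\na u|\rho$.
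\end{itemize}
Let $\Theta=|\na u-\na U|+\bb|u-U|$. By \eqref{close}, the bound $\|rg\|\le Cr^{3/4}$ and the smallness of $\rho$ for $|z|>d/8$, we have $\|\Theta\|\le Cr^{1/5}$. In particular $\int|y||\na u|\rho\le C(\beta+\|\Theta\|)\le Cr^{1/5}$. Replacing $u$ by $U$ in the bilinear form costs at most
\[
C\int\Theta\big(|\na Y|+(|\na Z|+\bb+\Theta)|Y|\big)\rho .
\]
This proves \eqref{weak}.

Next, $\int w\rho=n+O(|\zeta|/r)=O(r^{1/4})$. Also $\psi_3=\psi\cdot(\ee_3-u)$ and $|U-\ee_3|\le C\beta/\ell$, so \eqref{close} bounds $\Psi_3$. At $t=0$ we have $|w|\le Cr^{1/4}$ and $\psi=d\Pi(f)[-\frac12]$. Hence $|\psi+\ee_1|\le C|u-\ee_3|$, which gives the last claim.
\end{proof}

\subsection{The center}
Let $R=\operatorname{diag}(-1,-1,1)$. Since $U(-y)=RU(y)$ and $R$ is a rotation, the involution
\[
\iota(X,V)(y)=(-RX(-y),-V(-y))
\]
preserves test fields, the inner product and the form $\fa$. Put $Z^-=(\Psi^-,w^-)=\frac12(Z-\iota Z)$. Then $w^-$ is the even part of $w$, and $\int Z^-\rho=\int(0,0,\Psi_3,w)\rho$. Take $Y=Z^-$ in \eqref{weak}. By \eqref{coer} and \eqref{means},
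\[
\frac d{ds}\|Z^-\|^2+c\|Z^-\|_*^2\le Ce^{-s/10}\NN^2,\qquad\|Z^-(s_0)\|\le Ce^{-s_0/10}.
\]
Gronwall's lemma and \eqref{N} give $\int_s^{s+1}\|Z^-\|_*^2\le Ce^{-2\gamma s}$ for a fixed $\gamma\in(0,\frac1{20})$.

In the definition of $\hat v$ we may replace $U^\circ$ by $U$, at a cost $O(r^{1/5})$. The weight $|\na U|^2$ is even, and $2\bb^2=\dv(y/\ell^2)$. Integration by parts gives
\[
|\hat v|\le C\int|w^-|\bb^2\rho+Cr^{1/5}\le C\sqrt s\,\|Z^-\|_*+Cr^{1/5}.
\]
By \eqref{zeta}, therefore,
\[
\big|[\xi]_t^{t_1}\big|\le Cr^2\sqrt s\,e^{-\gamma s}\le Cs^{-1/2}\la_* .
\]

\subsection{The slow mode}
The form $\fa$ is small on multiples of the function
\[
\phi=\frac1{2L}\log\frac{1+|y|^2/\beta^2}{1+|y|^2}=1+\frac1{2L}\log\frac{\ell^2}{1+|y|^2},\qquad\na\phi=\frac1L\Big(\frac y{\ell^2}-\frac y{1+|y|^2}\Big).
\]
These formulas give $0\le\phi\le\min(1,L^{-1}\log(\ell/\beta))$ and $|\na\phi|\le1/(L\ell)$, as well as
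\begin{gather*}
\|1-\phi\|+\|\bb\phi\|\le\frac Cs,\qquad\|\pd_s\phi\|\le\frac C{s^2},\qquad|\Delta\phi-\tfrac y2\cdot\na\phi|\le\frac Cs(\bb^2+1),\\
\|\na\phi\|^2=\frac1{2L}+O(L^{-2})=\frac1s+O\Big(\frac{\log s}{s^2}\Big).
\end{gather*}
For $\cc\in\R^3$ we write $\cc\phi$ for the test field $(\cc\phi,0)$. We claim that for unit vectors $\cc,\cc'$
\begin{equation}\label{aphi}
|\fa(\cc\phi,Y)|+|\fa(Y,\cc\phi)|\le\frac Cs\|Y\|_*,\qquad\fa(\cc\phi,\cc'\phi)=\frac{\cc\cdot\cc'}s+O\Big(\frac{\log s}{s^2}\Big).
\end{equation}
Indeed, both $\fa(\cc\phi,Y)$ and $\fa(Y,\cc\phi)$ equal
\[
-\langle\Delta\phi-\tfrac y2\cdot\na\phi,\cc\cdot X\rangle+O\Big(\int\big(\bb\phi|\na Y|+\bb^2\phi|X|+\bb|\na\phi||X|\big)\rho\Big).
\]
For $Y=\cc'\phi$ the first term is $\cc\cdot\cc'\|\na\phi\|^2$, and the integral is $O(L^{-2})$. For general $Y$, the Cauchy--Schwarz inequality handles every term but the last. For that one we use $\bb|\na\phi|\le\beta/(L\ell^3)$ and the identity $\beta/\ell^3=3\beta^3/\ell^5-\dv(\beta y/\ell^3)$. Since $y\cdot\na\rho\le0$, it yields
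\[
\int\frac\beta{\ell^3}|X|\rho\le\int(3\bb^2|X|+\bb|\na X|)\rho\le C\|Y\|_* .
\]
This proves \eqref{aphi}.

\begin{lemma}\label{lem-slow}
Write $Z=m\phi+H$, where $m(s)\in\R^3$ and $H$ is orthogonal to all $\cc\phi$. Put $\mu=-sm/s_0$. Then
\[
\int_s^{s+1}\|H\|_*^2\le\frac{Cs_0^2}{s^4},\qquad|\mu(s_0)-\ee_1|\le\frac C{s_0},\qquad\int_s^{s_1}|\mu'|\le\frac{C\log s}s .
\]
\end{lemma}

\begin{proof}
Since $Z$ is bounded, so are $m$ and $H$, and $\|\na H\|\le C\NN$. By \eqref{means} and $\|1-\phi\|\le C/s$,
\[
\Big|\int H\rho\Big|\le\frac Cs\|H\|+Cr^{1/5},\qquad|m(s_0)+\ee_1|+\|H(s_0)\|\le\frac C{s_0}.
\]
Orthogonality gives
\begin{align*}
\langle\pd_sZ,H\rangle&=\tfrac12\tfrac d{ds}\|H\|^2+\langle m\,\pd_s\phi,H\rangle,\\
\langle\pd_sZ,\cc\phi\rangle&=\cc\cdot m'\,\|\phi\|^2+\cc\cdot m\,\langle\pd_s\phi,\phi\rangle-\langle H,\cc\,\pd_s\phi\rangle .
\end{align*}
Take $Y=H$ and then $Y=\cc\phi$ in \eqref{weak}. By \eqref{coer} and \eqref{aphi},
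\begin{align}
\frac d{ds}\|H\|^2+c\|H\|_*^2&\le\frac{C|m|^2}{s^2}+Cr^{1/5}\NN^2,\label{H}\\
\Big|m'+\frac ms\Big|&\le\frac{C|m|\log s}{s^2}+\frac Cs\|H\|_*+Cr^{1/5}\NN .\label{m}
\end{align}
As long as $|\mu|\le2$, Gronwall's lemma applied to \eqref{H}, together with \eqref{N}, gives the bound on $H$. Then \eqref{m} reads
\[
|\mu'|\le C\big(s^{-2}\log s+s_0^{-1}\|H\|_*+sr^{1/5}\NN\big).
\]
Summing over unit intervals gives the bound on $\mu'$. In particular $|\mu-\ee_1|\le Cs_0^{-1}\log s_0$, so the condition $|\mu|\le2$ persists up to $s_1$.
\end{proof}

\subsection{Scale and angle}\label{ss-p}
We return to the variable $z$. For $X\in\R^3$ put $X^c=X_1-iX_2$, and set $\kappa=\mu^c(s_1)$. Since $\dot\la_*=-s_0s^{-2}(1+2/s)$, Lemma \ref{lem-slow} gives $|\kappa-1|\le Cs_0^{-1/2}$ and
\begin{equation}\label{mL}
\frac{m^c}{2L}=\kappa\dot\la_*+O\Big(\frac{s_0\log s}{s^3}\Big).
\end{equation}

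We read off $p$ from the tail of the bubble. Let $t\le t'\le t_1$ with $s(t')\le s(t)+1$. Freeze $r=r(t)$ and $s=s(t)$, and put
\[
\Omega=\{r^{5/3}<|z|<r^{4/3}\},\qquad\Lambda=\int_\Omega|z|^{-2}=\frac{\pi s}3 .
\]
We have $\Pi(f)^c=2f/(1+|f|^2)$. On $\Omega\times[t,t']$, both $|a|^2$ and $\la_*/|z|$ are at most $r^{1/3}$. So \eqref{struct} gives
\[
u^c=\Pi(a)^c+\frac{2p}z\big(1+O(r^{1/3})\big)+O(|z|^{3/4}).
\]
Constants integrate to zero against $1/\bar z$. Hence
\begin{equation}\label{p1}
p=\frac1{2\Lambda}\int_\Omega\frac{u^c}{\bar z}+O(r^{7/3}).
\end{equation}

On $\Omega$ we also have $|u-\ee_3|\le Cr^{1/4}$ and $\|\na u\|_{L^2(\Omega)}\le Cr^{1/3}$. Since $\tau=D_1\psi+u\times D_2\psi$ and $(\ee_3\times X)^c=-iX^c$,
\[
\pd_tu^c=(\pd_1-i\pd_2)\psi^c+O(|\na u|+r^{1/4}|\na\psi|).
\]
Insert $Z=m\phi+H$. On $\Omega$ we have $(\pd_1-i\pd_2)\phi=(1+O(r^{1/3}))/(Lz)$ and $\rho\ge c$. As the Dirichlet integral is scale invariant, we get
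\begin{equation}\label{p2}
\Big\|\pd_tu^c-\frac{m^c}{Lz}\Big\|_{L^2(\Omega)}\le C\big(\|H\|_*+r^{1/5}\NN\big).
\end{equation}
By Lemma \ref{lem-slow} and \eqref{N}, the integral of the right side over $[t,t']$ is at most $Cr^2s_0/s^2=C\la_*(t)$. Now \eqref{p1}, \eqref{p2}, the Cauchy--Schwarz inequality and \eqref{mL} give
\[
[p]_t^{t'}=\int_t^{t'}\frac{m^c}{2L}+O\big(\Lambda^{-1/2}\la_*(t)+r^{7/3}\big)=\kappa[\la_*]_t^{t'}+O\big(s^{-1/2}\la_*(t)\big).
\]
The errors on consecutive unit intervals of $s$ decay geometrically. Adding them proves the last part of \eqref{incr}, and with it Proposition \ref{prop}.\qed

\section{Solving the system: proof of Theorem \ref{thm}}\label{sec-solve}

\subsection{Choice of the data}
Let $\mathcal O$ be the set of $(t,\alpha)\in[0,T)\times\{|\alpha|<\frac13\}$ for which the solution is trapped on $[0,t]$. It is relatively open, and $\mathcal A$ is continuous on it. If $\mathcal A(t_1,\alpha)=0$, then \eqref{incr} and \eqref{A0} give
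\begin{equation}\label{zero}
|\mathcal A(t,\alpha)|\le Cs_0^{-1/2}\le\tfrac18\ \text{ on }[0,t_1],\qquad|\alpha|\le\tfrac14 .
\end{equation}

Suppose that zeros of $\mathcal A$ converge to $(t_\infty,\alpha)$. By continuous dependence, the solution with parameter $\alpha$ satisfies \eqref{improve} and \eqref{zero} for $t<\min(t_\infty,T_{\max})$. By \eqref{struct} and \eqref{crude}, the norm $\|\na u\|_{L^8}+\|w\|_{L^8}$ of a trapped solution cannot blow up before $T$. So if $t_\infty<T$, then $(t_\infty,\alpha)$ is a zero in $\mathcal O$. If $t_\infty=T$, the solution is trapped on $[0,t_1]$ for every $t_1<T$.

Thus the zeros with $t\le t_1<T$ form a compact subset of $\mathcal O$. Under this condition, homotopy invariance on varying domains \cite{LS} says that the Brouwer degree of $\mathcal A(t,\cdot)$ over $0$, on the slice of $\mathcal O$ at time $t$, is independent of $t$. By \eqref{A0} it equals one. Hence zeros exist at every $t<T$. Passing to a limit, we obtain a solution that is trapped on all of $[0,T)$.

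For this solution $a_j,\xi_j,p_j\to0$. Let $t_1\to T$ in \eqref{incr} along a sequence on which each $\kappa_j$ converges. We get
\begin{equation}\label{final}
|\xi_j|+|p_j-\kappa_j\la_*|\le Cs^{-1/2}\la_*,\qquad|\kappa_j-1|<\tfrac12 .
\end{equation}
Write $p_j=\la_je^{-i\omega_j}$ with $|\omega_j|<\pi/2$. Then \eqref{rate} holds with $\kappa_j^*=s_0|\kappa_j|$. At boundary points $p_j$ is real, so $\omega_j=0$.

If $k=k_{\mathcal B}=1$, we may restrict to $a^0=n^0=\xi^0=0$. The data, and hence the solution, are then equivariant under $O(2)$. So $w$ is a smooth divergence-free radial field, and therefore vanishes. Also $a=\xi=0$ by Lemma \ref{lem-sim}. The same argument applies with the single parameter $p^0$.

\subsection{The velocity}
Let $B_{R_0}$ contain all the discs $B_4(q_j)$, and put $h=|w|+|\na u|$. By \eqref{kernel},
\[
h(t)\le\Gamma_t*h(0)+C\int_0^tk_{t-t'}*h(t')^2\,dt' .
\]
For $l\ge2R_0$, let $M_l$ be the supremum of $\min(|x|,l)^2h$ over $|x|\ge R_0$ and $t<T$. It is finite by \eqref{crude}. For $|x|\ge2R_0$, split the convolution at $|x'|=|x|/2$. Inside we use $\int h^2\le C$. Outside we use $h\le C$ and $\int k_\sigma=C\sigma^{-1/2}$. This gives $M_l\le C+C\sqrt TM_l$. Letting $l\to\infty$, we obtain
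\begin{equation}\label{decay}
|w|+|\na u|\le C|x|^{-2}\qquad\text{for }|x|\ge R_0 .
\end{equation}
Since $w$ is bounded, the first inequality in \eqref{velocity} follows.

By \eqref{struct}, \eqref{crude} and \eqref{decay}, $|S+w\otimes w|\le C\sum_j|x-q_j|^{-1}+g$, where $g$ is supported in $B_{R_0}$ and bounded in $L^8$. The same splitting gives $k_\sigma*|x|^{-1}\le C\sigma^{-1/2}|x|^{-1}$. H\"older's inequality gives $k_\sigma*g\le C\sigma^{-5/8}(1+|x|)^{-1}$ for $\sigma\le1$. Duhamel's formula and \eqref{kernel} now yield, for $t<t'<T$,
\[
|w(x,t')-w(x,t)|\le\frac C{\dist(x,\mathcal Q)}\int_0^1\min\Big(1,\frac{t'-t}\sigma\Big)\sigma^{-5/8}\,d\sigma\le\frac{C(T-t)^{3/8}}{\dist(x,\mathcal Q)}.
\]
So $v_*$ exists. Since $v$ is bounded and $(T-t)^{3/8}\le C\la_*^{1/3}$,
\[
|v-v_*|\le C\min\Big(1,\frac{\la_*^{1/3}}{\dist(x,\mathcal Q)}\Big)\le\frac{C\la_*^{1/3}}{\la_*+\dist(x,\mathcal Q)} .
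\]
In $\R^2_+$ the distance to $\mathcal Q$ is attained at one of $q_1,\dots,q_k$. This proves \eqref{velocity}.

\subsection{The profile}
By \eqref{energy} and \eqref{crude}, $\pd_tu\in L^2(\R^2\times(0,T))$. So there is $u_*$ with $u(t)-u_*\to0$ in $L^2$, and hence in $L^4$. Put
\[
\tilde u=u-\sum_jO_j\big[U_{a_j,p_j,\xi_j}(x-q_j)-\Pi(a_j)\big].
\]
The brackets tend to zero in $L^4$. By \eqref{struct}, \eqref{crude} and \eqref{decay}, $\na\tilde u$ is bounded in $L^8$ and is $O(|x|^{-2})$ at infinity. The Gagliardo--Nirenberg inequality shows that $\tilde u\to u_*$ uniformly. In particular $u_*$ is continuous.

On compact sets disjoint from $\mathcal Q$, $(\pd_t-\Delta)u$ is bounded in $L^4$ uniformly in time. By interior estimates for the heat equation, $\na u$ is H\"older continuous there up to $t=T$. Hence there is no blow-up off $\mathcal Q$, and $\na\tilde u\to\na u_*$ pointwise off $\mathcal Q$. By Vitali's theorem, $\na\tilde u\to\na u_*$ in $L^2$.

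The norm of $\dot H^1\cap L^\infty$ is scale invariant. Also $a_j\to0$, and $\xi_j/\la_j\to0$ by \eqref{final}. So, up to $o(1)$ in this norm, the $j$th bracket equals
\[
U_{0,p_j,0}(x-q_j)-\ee_3=Q_{\omega_j}\Big[W_2\Big(\frac{x-q_j}{\la_j}\Big)-W_2(\infty)\Big].
\]
The terms from mirror points tend to zero on $\R^2_+$. This proves \eqref{profile}.

Finally, $|\na W_2|^2$ is radial with integral $8\pi$, and a boundary bubble has half of this mass in $\R^2_+$. The cross terms in $|\na u|^2$ tend to zero in $L^1$, since the bubbles concentrate at distinct points. This gives \eqref{measure}, which also shows that each $q_j$ is singular.\qed

\appendix
\section{On the velocity at the blow-up time}\label{app}

We justify the claim made in Remark \ref{rem}. The velocity bound of \cite{LSWZ} rests on Proposition 6.3 of that paper, in the numbering of the arXiv version. It concerns the Stokes system in $\R^2_+$ with the slip condition, zero initial data and a solenoidal force $\dv F$. Under weighted bounds on $F$ and $\na F$, it asserts that
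\[
|v|\lesssim\frac{\la_*^{\nu}}{\la_*+|x-q|},\qquad\nu>0 .
\]
This forces $v(\cdot,T)=0$ away from $q$.

Every smooth $F$ with compact support in $\R^2_+\times(0,T)$ satisfies those weighted bounds. Choose a nonzero divergence-free $V\in C_c^\infty(\R^2_+)$ and a nonzero $\eta\ge0$ in $C_c^\infty(0,T)$. Take $F=\eta(t)\na V$, so that $\dv F=\eta\Delta V$. After the reflection \eqref{sym}, the Fourier transform of the solution is
\[
\mathcal Fv(\varsigma,T)=-|\varsigma|^2\,\mathcal FV(\varsigma)\int_0^T\eta(t)e^{-(T-t)|\varsigma|^2}dt\not\equiv0 .
\]
So $v(\cdot,T)$ is smooth and nonzero, and the proposition fails. Forcing at earlier times leaves a velocity at time $T$, and the term $v_*$ in \eqref{velocity} accounts for it.

\end{document}
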